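\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\cH{{\cal H}}\def\cU{{\cal U}}\def\cB{{\cal B}}
\def\cP{{\cal P}}\def\cX{{\cal X}}\def\cY{{\cal Y}}
\def\e{\varepsilon}\def\G{\Gamma}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sm}{\setminus}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

\begin{document}
\title{On the Number of Maximal Intersecting Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(n,r)$ be the number of maximal intersecting hypergraphs $\cH\subseteq\binom{[n]}{r}$. We show that $\log M(n,r)$ has order $\binom{2r}{r}\log(n-2r+2)$ for all $n\geq 2r\geq 4$, and that
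$$\log M(n,r)=\left(\frac18+o(1)\right)\binom{2r}{r}\log(n-2r)$$
whenever $r$ and $n-2r$ both tend to infinity. Nagy and Patk\'os had found the order of magnitude for fixed $r$ and $n\to\infty$. The proof reveals the edges of $\cH$ a few at a time and follows the $r$-sets that remain available, as in the analysis of randomly generated intersecting hypergraphs.
\end{abstract}

\section{Introduction}

Much of modern extremal combinatorics asks how many objects have a given property, and what most of them look like. When the property survives taking subsets, one often begins by counting the maximal objects. This has been a fruitful approach for triangle-free graphs, sum-free sets and antichains. Here we count maximal intersecting hypergraphs.

An {\bf $r$-uniform hypergraph} on $[n]$ is a family $\cH\subseteq\binom{[n]}{r}$, whose members are its {\bf edges}. It is {\bf intersecting} if no two edges are disjoint. It is {\bf maximal} if, in addition, every other $r$-subset of $[n]$ is disjoint from some edge. We write $M(n,r)$ for the number of maximal intersecting hypergraphs, that is, of maximal independent sets in the Kneser graph. Throughout, $n\geq 2r\geq 4$, logarithms are natural, and
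$$N=\binom{2r}{r},\qquad j=n-2r.$$

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} says that an intersecting hypergraph has at most $\binom{n-1}{r-1}$ edges. Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDDLS} proved that for $n\geq 3r+8\log r$ and $r\to\infty$, almost all intersecting hypergraphs have a vertex common to all edges. A main ingredient was an upper bound on $M(n,r)$, which was used again by Frankl and Kupavskii \cite{FK}. Nagy and Patk\'os \cite{NP} then studied $M(n,r)$ for its own sake. The known bounds are as follows.

\begin{theorem}\label{old}
{\rm\cite{BDDLS}} For all $n\geq 2r$ we have $M(n,r)\leq\binom{n}{r}^{N/2}$.

\noindent{\rm\cite{NP}} For fixed $r$,
$$\frac18\leq\limsup_{n\to\infty}\frac{\log M(n,r)}{N\log n}\leq 1.1.$$
\end{theorem}

The upper bound of \cite{NP} comes from Tuza's bound \cite{T} on the number of points in a system of set pairs. Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS} recently made Tuza's bound asymptotically sharp, which replaces $1.1$ by $1/2+o(1)$ as $r\to\infty$. They also proved that an intersecting $r$-uniform hypergraph with covering number $r$ has at most $(1/8+o(1))N$ vertices, answering a question of Erd\H{o}s and Lov\'asz \cite{EL}. Bounds on the number of points help only when $n$ is at least exponential in $r$. For $n=3r$, say, the order of $\log M(n,r)$ was left between $N\log r$ and $Nr$.

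We determine the order for all $n$ and $r$, and also the constant.

\begin{theorem}\label{main}
\begin{enumerate}
\item For all $n\geq 2r\geq 4$,
$$(j+2)^{N/8}\leq M(n,r)\leq (j+2)^{80N}.$$
\item For every $\gamma>0$ there are $r_0$ and $c$ such that for all $r\geq r_0$ and $n\geq 2r$,
$$M(n,r)\leq c^N(j+2)^{(1/8+\gamma)N}.$$
\end{enumerate}
In particular, if $r\to\infty$ and $n-2r\to\infty$, at any rates, then
$$\log M(n,r)=\left(\frac18+o(1)\right)\binom{2r}{r}\log(n-2r).$$
\end{theorem}

A related object is the random process of \cite{BCFRR,BFMRS}, which repeatedly adds a random $r$-set meeting all earlier ones. Its possible outputs are exactly the maximal intersecting hypergraphs. By following the $r$-sets that remain available, Bohman, Frieze, Martin, Ruszink\'o and Smyth \cite{BFMRS} showed that for $n^{1/3}\ll r\ll n^{5/12}$ a short initial run of edges almost always determines the output. We also follow the available sets, but for an arbitrary maximal $\cH$. We choose the order in which its edges are revealed, and we pay for each edge with the available sets that it eliminates.

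There are two phases. Section~\ref{first} describes the first, which is the algorithm of Kleitman and Winston \cite{KW} with degrees replaced by ranks in an exterior algebra. It already proves part 1. Sections~\ref{cubes} and~\ref{rich} prepare the second phase, which is carried out in Sections~\ref{second} and~\ref{finish}. It uses the $\Delta$-system method (see \cite{Fu}), and its accounting was suggested by the restriction arguments for Boolean functions in \cite{CHS,W}. Section~\ref{aux} contains the facts about ranks and set pairs that are used along the way.

\section{Proof of Theorem~\ref{main}}

\subsection{The lower bound}

We use the construction of Erd\H{o}s and Lov\'asz, as in \cite{NP}. For each unordered partition $\{P,Q\}$ of $[2r-2]$ into two $(r-1)$-sets, choose one of the $j+2$ vertices $x>2r-2$, and take the edges $P\cup\{x\}$ and $Q\cup\{x\}$. The result is intersecting. Two different systems of choices cannot lie in the same intersecting hypergraph, since $P\cup\{x\}$ and $Q\cup\{x'\}$ are disjoint for $x\neq x'$. The number of partitions is
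$$\frac12\binom{2r-2}{r-1}=\frac{r}{4(2r-1)}N>\frac N8,$$
and so $M(n,r)\geq (j+2)^{N/8}$.

\subsection{The first phase}\label{first}

We maintain a family $\cU\supseteq\cH$ of {\bf available} sets. If $\cH$ is maximal and $\cU$ is intersecting, then $\cH=\cU$. For $A\in\cU$ let
$$\G(A)=\G_{\cU}(A)=\{B\in\cU:\;A\cap B=\emptyset\}.$$
In Section~\ref{ranks} we assign a {\bf rank} $\rk\cB$ to every family $\cB$ of $r$-sets. It is an integer, it is positive unless $\cB$ is empty, and it does not increase on passing to a subfamily.

\begin{lemma}\label{container}
Let $\rho\in\{1,2,4,\ldots\}$. There is a collection of at most $(j+2)^{80N/\sqrt\rho}$ families $\cU\subseteq\binom{[n]}{r}$ such that every intersecting $\cH$ lies in one of them, and each of them satisfies $\rk\G_{\cU}(A)<\rho$ for all $A\in\cU$.
\end{lemma}
\proofstart
Start with $\cU=\binom{[n]}{r}$. Choose $A\in\cU$ with $\rk\G(A)$ largest, breaking ties by a fixed order, and stop if this rank is less than $\rho$. Otherwise ask whether $A\in\cH$. If so, delete $\G(A)$ from $\cU$, and if not, delete $A$. We always have $\cH\subseteq\cU$, and the answers determine the final $\cU$.

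The largest rank never increases. For $\sigma=\rho,2\rho,4\rho,\ldots$ consider the stage during which it lies in $[\sigma,2\sigma)$. By Proposition~\ref{skew}, applied to the sets $A$ with answer yes and their families $\G(A)$, this stage has at most $h=4N/\sigma$ answers yes.

By Proposition~\ref{size}, at the start of the stage every $\G(A)$ has at most $d=2\sigma(j+1)^{2\sqrt\sigma}$ members. Let $V$ consist of the $B\in\cU$ with $\G(B)\neq\emptyset$. We can exhaust $V$ by repeatedly choosing some $A\in\cU$ that is disjoint from a remaining member of $V$, and removing $\G(A)$ from $V$. By Proposition~\ref{skew} this takes at most $4N$ rounds, so
\begin{equation}\label{nonisol}
|V|\leq 4Nd.
\end{equation}
Each question of the stage concerns a different member of $V$. Given the earlier stages, the number of possible answer sequences is therefore at most
$$\sum_{i\leq h}\binom{\lfloor 4Nd\rfloor}{i}\leq\left(\frac{4eNd}{h}\right)^h
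=\left(2e\sigma^2(j+1)^{2\sqrt\sigma}\right)^{4N/\sigma}\leq (j+2)^{22N/\sqrt\sigma},$$
using $2e\sigma^2\leq 2^{3.5\sqrt\sigma}$. Finally, $\sum_\sigma 22/\sqrt\sigma\leq 80/\sqrt\rho$.
\proofend

For $\rho=1$ the families $\cU$ are intersecting. This completes the proof of part 1 of Theorem~\ref{main}.

\subsection{The measure of the cubes}\label{cubes}

We turn to part 2. Fix $0<\e<1/2$ and choose the following constants in order:
\begin{itemize}
\item a power of two $\rho$ with $80/\sqrt\rho\leq\e$, and then $T=3\rho^2$ and $\eta=\e4^{-T}$;
\item an integer $m$ with $(1-4^{-T})^m\leq\eta$;
\item an integer $D$ with $2\rho m2^{T-D}\leq\eta$;
\item an integer $\kappa>m+D+2T+\rho$ with $\Pr({\rm Bin}(\kappa,4^{-T})>\rho^2)\geq 1/2$.
\end{itemize}
From now on $r$ is large in terms of $\e$. No hidden constant depends on $n$ or $r$.

Fix a family $\cU_0$ given by Lemma~\ref{container}. By Proposition~\ref{cores}, each $A\in\cU_0$ has at most $\rho$ {\bf cores}. These are sets of size $r-T$, disjoint from $A$, such that every member of $\G_{\cU_0}(A)$ contains one of them. All the families $\cU$ below are subfamilies of $\cU_0$.

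A {\bf pair} is an ordered pair $e=(K,L)$ of disjoint subsets of $[n]$ with $|K|=r-a$ and $|L|=r-b$, where $0\leq a,b\leq T$. Its {\bf type} is $(a,b)$. A pair $(K',L')$ {\bf extends} $e$ if $K\subseteq K'$ and $L\subseteq L'$. An {\bf arc} of $\cU$ is a pair $(A,B)$ with $A,B\in\cU$. The {\bf cube} of $e$ is
$$[e]=[K,L]=\{X\subseteq[n]:\;K\subseteq X,\ L\cap X=\emptyset\}.$$
Let $\mu$ be $4^r$ times the uniform probability measure on the subsets of $[n]$, so that $\mu[e]=2^{a+b}$.

By the inequality of Bollob\'as \cite{Bo}, a family in which each set is disjoint from at most one other has at most $N$ arcs. The next lemma is a version of this for $\cU_0$. A related estimate, for conflicting pairs in a random ordering, appears in \cite{IKLLS}.

\begin{lemma}\label{measure}
Let $\delta>0$ and let $r$ be large in terms of $\e$ and $\delta$. Then the cubes of any $q$ arcs of $\cU_0$ have a union of measure at most $N+\delta q$.
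\end{lemma}
\proofstart
Select arcs $e_1,e_2,\ldots$ from the given ones for as long as possible, subject to
$$p_i=\mu\Big([e_i]\sm\bigcup_{l<i}[e_l]\Big)\geq\delta/2.$$
The union has measure at most $\sum_ip_i+\delta q/2$.

Give the vertices independent uniform times $\tau(x)\in[0,1]$. Let $E_i$ be the event that the first set of $e_i$ entirely precedes the second, so that $\Pr(E_i)=1/N$. We show that, uniformly in $i$ as $r\to\infty$,
\begin{equation}\label{firstone}
\Pr\Big(\bigcap_{l<i}\overline{E_l}\ \Big|\ E_i\Big)\geq p_i-o(1).
\end{equation}
The events $E_i\sm\bigcup_{l<i}E_l$ are disjoint, so this gives $\sum_i(p_i-o(1))\leq N$, and the lemma follows.

Write $e_i=(A,B)$ and condition on $E_i$. Let $t=\max\tau(A)$ and $t'=\min\tau(B)$. These are the two middle order statistics of $2r$ uniform variables, so with probability $1-o(1)$ both lie within $r^{-1/3}$ of $1/2$. Condition on such values. The first vertex of $B$ is uniform in $B$, the last vertex of $A$ is uniform in $A$, and the times of the {\em outside} vertices, those not in $A\cup B$, are still independent and uniform.

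Call the times {\em bad} if some core of $A$ comes strictly after $t'$, or some core of $B$ comes strictly before $t$. A core of $A$ with $s$ outside vertices omits $T+s$ vertices of $B$. To come strictly after $t'$ it must omit the first vertex of $B$, and its outside vertices must be later than $t'$. This has probability at most $\frac{T+s}{r}(2/3)^s=O(1/r)$. The same holds for the cores of $B$, so the times are bad with probability $o(1)$.

Suppose that the times are not bad and that $E_l$ holds, where $e_l=(A',B')$. If $B'$ came strictly after $t'$, it would be disjoint from $A$ and would contain a core of $A$. So $\min\tau(B')\leq t'$, and hence $A'$ comes strictly before $t'$. Similarly $B'$ comes strictly after $t$. In particular
\begin{equation}\label{compat}
A'\cap B=A\cap B'=\emptyset.
\end{equation}
An arc satisfying \eqref{compat} extends one of at most $\rho^2$ pairs of type $(T,T)$, formed by a core of $B$ and a core of $A$. By the selection rule, at most $2\rho^24^T/\delta$ of the selected arcs do so.

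Let $X$ consist of $A$ and the outside vertices with time less than $1/2$. Then $X$ is uniform in $[e_i]$. Fix an $e_l$ satisfying \eqref{compat}, with $s$ outside vertices. Suppose that $E_l$ holds and the times are not bad, but $X\notin[e_l]$. Then each of these $s$ vertices is on its proper side of $1/2$ up to an error $r^{-1/3}$, and one of them is on the wrong side. This has probability at most $sr^{-1/3}(2/3)^{s-1}=O(r^{-1/3})$. Summing over the boundedly many $l$,
$$\Pr\Big(\bigcup_{l<i}E_l\ \Big|\ E_i\Big)\leq\Pr\Big(X\in\bigcup_{l<i}[e_l]\Big)+o(1)=1-p_i+o(1),$$
which is \eqref{firstone}.
\proofend

\subsection{Rich pairs}\label{rich}

If $(K',L')$ extends $e=(K,L)$, its {\bf petal} over $e$ is $(K'\cup L')\sm(K\cup L)$. A {\bf fan} over $e$ is a list of arcs that extend $e$ and have pairwise disjoint petals. When $e$ is itself an arc, its petal is empty and it may be repeated. If $X$ is uniform in $[e]$, then $X$ belongs to the cubes of the arcs of a fan independently, each with probability at least $4^{-T}$. So any $m$ of these cubes cover all but a fraction $\eta$ of $[e]$.

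A pair of type $(a,b)$ is {\bf rich} in $\cU$ if it has a fan of
$$\kappa(2T+1)^{2T-a-b}$$
arcs of $\cU$. It is {\bf minimal} if it is rich and extends no other rich pair. Every arc is rich, and so extends a minimal pair. Deleting members of $\cU$ creates no new rich pairs.

\begin{lemma}\label{few}
Let $\cU_0\supseteq\cU_1\supseteq\cdots$, and let $\cP$ be a set of pairs, each of which is minimal in some $\cU_i$. There is a constant $c_1=c_1(\e)$ such that
\begin{description}
\item[(a)] at most $c_1$ members of $\cP$ extend any given pair of type $(T,T)$;
\item[(b)] $|\cP|\leq 4\rho^2c_1N$.
\end{description}
\end{lemma}
\proofstart
(a) Suppose that more than $c_1$ members extend one such pair. Their petals over it have at most $2T$ vertices. Apply the sunflower lemma \cite{ER} to these petals, and the pigeonhole principle to the way in which the kernel is divided between the two sides. If $c_1$ is large enough, we obtain $\kappa(2T+1)^{2T}$ members $e_1,e_2,\ldots$ of $\cP$ that properly extend one pair $e$ and have pairwise disjoint petals over $e$.

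Let $\cU$ be the earliest family in which one of them is minimal. All of them are rich in $\cU$. Let $h$ be the size of fan required for $e$ to be rich. Each $e_i$ has a fan of at least $(2T+1)h$ arcs. For $i=1,\ldots,h$ in turn, choose an arc from the fan of $e_i$ whose petal over $e_i$ avoids the petals of $e_1,\ldots,e_h$ over $e$ and the petals of the arcs already chosen. This is possible because at most $2Th$ vertices must be avoided. The chosen arcs form a fan over $e$. Thus $e$ is rich in $\cU$, so no $e_i$ is minimal in $\cU$, a contradiction.

(b) For each $e\in\cP$ fix a fan of $\kappa$ arcs of $\cU_0$. Let $Y_e$ consist of the $X$ that lie in the cubes of more than $\rho^2$ arcs of this list. Then $\mu(Y_e)\geq 1/2$.

Let $X$ lie in the cube of an arc $(A,B)$. Every arc whose cube contains $X$ extends one of the at most $\rho^2$ pairs formed by a core of $B$ and a core of $A$. If $X\in Y_e$, then two arcs of the fan extend the same such pair, and hence so does $e$. By (a), $X$ lies in at most $\rho^2c_1$ of the sets $Y_e$. Lemma~\ref{measure} now gives
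$$|\cP|/2\leq\rho^2c_1(N+\delta\kappa|\cP|),$$
and we take $\delta=1/(4\rho^2c_1\kappa)$.
\proofend

Let $e=(K,L)$ be minimal in $\cU$. A {\bf left member} of $e$ is an $A\in\cU$ with $K\subseteq A$ and $A\cap L=\emptyset$. {\bf Right members} are defined symmetrically. A {\bf neighbor} of $e$ is a minimal pair $(K',L')$ of $\cU$ with
$$K'\cap L=K\cap L'=\emptyset,\qquad |K'\sm K|\leq D,\qquad |L'\sm L|\leq D.$$
Note that $e$ is its own neighbor, and that a neighbor has $|K\sm K'|\leq D+T$. The next lemma also holds with left and right exchanged.

\begin{lemma}\label{nbr}
Let $e=(K,L)$ be minimal in $\cU$.
\begin{description}
\item[(a)] If $A$ is a left member of $e$ and $(K',L')$ is a neighbor with $A\cap L'=\emptyset$, then the cubes of some $m$ arcs of $\cU$ cover all but a fraction $\eta$ of $[A,L']$.
\item[(b)] The pair $e$ has $O(1)$ neighbors.
\item[(c)] For all but a fraction $2\eta$ of the $X\in[e]$, every arc of $\cU$ whose cube contains $X$ extends a neighbor of $e$.
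\end{description}
\end{lemma}
\proofstart
(a) We have $|A\sm K'|\leq D+2T$. So all but at most $D+2T$ arcs $(A',B')$ of a fan over $(K',L')$ have $B'\cap A=\emptyset$. The corresponding arcs $(A,B')$ form a fan over $(A,L')$ of size more than $m+\rho$.

(b) Fix a fan $(A_i,B_i)$, $1\leq i\leq\kappa$, over $e$, and let $(K',L')$ be a neighbor. One of $A_1,\ldots,A_{D+1}$, say $A_i$, is disjoint from $L'$. In the fan over $(A_i,L')$ found in (a), two of the sets $B'$ contain the same core of $A_i$. Hence $L'$ contains this core. Likewise $K'$ contains a core of one of $B_1,\ldots,B_{D+1}$. So $(K',L')$ extends one of $(D+1)^2\rho^2$ fixed pairs of type $(T,T)$, and Lemma~\ref{few}(a) applies.

(c) Let $X$ be uniform in $[e]$. With probability at least $1-\eta$ it lies in $[A_i,B_i]$ for some $i\leq m$. Suppose that it also lies in the cube of an arc $(A',B')$ with $|A'\sm K|>D$. Then $A'\in\G(B_i)$, so $X$ contains a core of $B_i$ having more than $D-T$ vertices outside $K\cup L$. The probability that $X$ contains such a core, for some $i\leq m$, is at most $m\rho2^{T-D}\leq\eta/2$. The same bound holds for $|B'\sm L|>D$. Outside these events, any minimal pair extended by $(A',B')$ is a neighbor of $e$.
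\proofend

\subsection{The second phase}\label{second}

Let $\cH\subseteq\cU_0$ be maximal intersecting. Starting from $\cU=\cU_0$, we delete sets that are not in $\cH$ until no arc is left. Write $\Cov(\cU)$ for the union of the cubes of the arcs of $\cU$. Our aim is to reduce the measure of $\Cov(\cU)$ by almost $8$ for each vertex that we have to name.

Call the types $(2,2)$ and $(3,3)$ {\bf special}. Each step works on a minimal pair $e=(K,L)$, of type $(a,b)$ say. We choose a pair of non-special type if there is one, otherwise one of type $(2,2)$ if there is one, and otherwise one of type $(3,3)$. Ties are broken by a fixed order.

To {\bf reveal} an edge $A\in\cH$ is to record it and delete $\G(A)$. Afterwards, no set in $\Cov(\cU)$ contains $A$ or is disjoint from $A$. Each step has a {\bf cost} $w$, and when $w>0$ it also has a {\bf region} $\Omega$, a union of at most four cubes with
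\begin{equation}\label{region}
\mu(\Omega)\geq 4w.
\end{equation}
We use the first of the following cases that applies.

\medskip\noindent
{\bf Case 1: $\cH$ contains no left member of $e$, or no right member.} Delete all the members of that side, and put $w=0$.

This case always applies if $a=0$ or $b=0$, since then every left member is disjoint from every right member. From now on $a,b\geq1$, and $A,B\in\cH$ are a left and a right member of $e$. Note that $A\sm K$ meets $B\sm L$.

\medskip\noindent
{\bf Case 2: $e$ has type $(1,1)$.} Then $A=K\cup\{x\}$ and $B=L\cup\{x\}$ for some $x$. Reveal both. Put $w=1$ and $\Omega=[A,L]\cup[K,B]$, which has measure $4$.

\medskip\noindent
{\bf Case 3: $e$ has any other non-special type.} By symmetry assume $a\leq b$. Reveal $A$. Put $w=a$ and $\Omega=[A,L]$. We have $\mu(\Omega)=2^b\geq 4a$, since this inequality fails only for the types $(1,1)$, $(2,2)$ and $(3,3)$.

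\medskip
In the remaining cases $e$ has type $(a,a)$ with $a\in\{2,3\}$. By the choice of $e$, every neighbor has a type $(a',a')$ with $a'\geq a$. Let $W$ be the set of vertices outside $K\cup L$ that belong to either set of some neighbor. It is determined by $\cU$, and $|W|=O(1)$ by Lemma~\ref{nbr}(b).

\medskip\noindent
{\bf Case 4: some left or right member of $e$ belongs to $\cH$ and meets $W$.} Say it is the left member $A$. Reveal $A$, which is specified by a vertex of $W$ and $a-1$ further vertices. Put $w=a-1$ and $\Omega=[A,L]$. Then $\mu(\Omega)=2^a=4w$.

\medskip\noindent
{\bf Case 5: $e$ has neighbors $(K',L')$ and $(K'',L'')$, possibly equal, with $K'\neq K$ and $L''\neq L$.} Reveal $A$ and $B$, and put $w=2a-1$. Since Case 4 does not apply, $A\cap L''=B\cap K'=\emptyset$. Put
$$\Omega=[A,L]\cup[A,L'']\cup[K,B]\cup[K',B].$$
As $|L''|\leq|L|$ and $L''\neq L$, some vertex of $L$ is not in $L''$. So at most half of $[A,L'']$ lies in $[A,L]$, and these two cubes together have measure at least $\frac32\cdot2^a$. The same holds for the last two cubes. They are disjoint from the first two because $A$ meets $B$. Hence $\mu(\Omega)\geq3\cdot2^a\geq4w$.

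\medskip\noindent
{\bf Case 6: none of the above.} By symmetry assume that every neighbor has the form $(K,L')$, and so has type $(a,a)$. Let
\begin{eqnarray*}
\cX&=&\{A\sm K:\;A\in\cH\mbox{ is a left member of }e\},\\
\cY&=&\{B\sm L':\;B\in\cH\mbox{ is a right member of a neighbor }(K,L')\}.
\end{eqnarray*}
These are families of $a$-sets. Since Case 4 does not apply, each $A$ here is disjoint from each $L'$. So every member of $\cX$ meets every member of $\cY$. Record the family $\cX^*$ given by Proposition~\ref{junta}, which uses at most $4^{a-1}$ vertices. Delete
\begin{itemize}
\item every left member of $e$ that contains no member of $\cX^*$, and
\item every right member of a neighbor that misses some member of $\cX^*$.
\end{itemize}
None of the deleted sets is in $\cH$. Every surviving left member of $e$ meets every surviving right member of a neighbor. Put $w=4^{a-1}$ and $\Omega=[e]$, so that $\mu(\Omega)=4w$.

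\medskip
We collect what we need about a single step.

\begin{claim}\label{step}
Suppose that a step of cost $w$ works on $e$ and replaces $\cU$ by $\cU'$.
\begin{description}
\item[(a)] Given $\cU$ and $w$, there are $O((j+2T)^w)$ possibilities for $\cU'$.
\item[(b)] The pair $e$ is not rich in $\cU'$.
\item[(c)] There is a set $Z\subseteq\Cov(\cU)\sm\Cov(\cU')$, covered by the cubes of at most $8m$ arcs of $\cU$, with $\mu(Z)\geq8(1-\e)w$.
\end{description}
\end{claim}
\proofstart
(a) The family $\cU'$ is determined by $\cU$, by a list of $w$ vertices outside $K\cup L$, and by one of $O(1)$ further choices. There are $j+a+b\leq j+2T$ vertices outside $K\cup L$.

(b) After Case 1 or Case 6, no arc extends $e$. In the other cases we revealed a left member $A$, say. The petal of every surviving arc over $e$ then meets $A\sm K$, so a fan has at most $T<\kappa$ arcs.

(c) We may assume $w\geq1$. In Cases 2--5, $\Omega$ is disjoint from $\Cov(\cU')$. By Lemma~\ref{nbr}(a), the cubes of at most $4m$ arcs of $\cU$ cover all of $\Omega$ except for a set of measure at most $4\cdot4^T\eta=4\e$.

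In Case 6, the cubes of $m$ arcs of $\cU$ cover all but a fraction $\eta$ of $\Omega=[e]$. Suppose that the cube of an arc meets $[e]$ and that the arc extends a neighbor. Then the arc consists of a left member of $e$ and a right member of that neighbor, so it is not an arc of $\cU'$. By Lemma~\ref{nbr}(c), at most a fraction $2\eta$ of $\Omega$ lies in $\Cov(\cU')$. The total exceptional measure is at most $3\eta4^a\leq4\e$.

In all cases \eqref{region} gives a set $Z_0\subseteq\Omega\sm\Cov(\cU')$ of measure at least $4w-4\e\geq4(1-\e)w$, covered by the cubes of at most $4m$ arcs of $\cU$. Let $Z_1=\{[n]\sm X:\;X\in Z_0\}$. It is covered by the cubes of the reversed arcs, and it too avoids $\Cov(\cU')$. Every $X\in\Omega$ contains all but at most $D+T$ vertices of $K$, and $|K|>2(D+T)$. Hence $Z_0$ and $Z_1$ are disjoint, and we take $Z=Z_0\cup Z_1$.
\proofend

\subsection{Finishing the proof}\label{finish}

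By Claim~\ref{step}(b), different steps work on different pairs. By Lemma~\ref{few}(b), the second phase therefore stops after at most $S=4\rho^2c_1N$ steps. At that point $\cU$ is intersecting, and so $\cU=\cH$.

The sets $Z$ belonging to different steps are disjoint, and together they are covered by the cubes of at most $8mS$ arcs of $\cU_0$. Apply Lemma~\ref{measure} with $\delta=\e N/(8mS)$, which depends only on $\e$. We find that the costs satisfy
\begin{equation}\label{total}
\sum w\leq w^*=\frac{1+\e}{8(1-\e)}N.
\end{equation}

To count the possible runs, generate one at random. At each step choose $w$ uniformly from $\{0,\ldots,T\}$, and then choose uniformly among the possibilities in Claim~\ref{step}(a), giving up if there are none. By \eqref{total}, each maximal $\cH\subseteq\cU_0$ is reached with probability at least $c_2^{-S}(j+2T)^{-w^*}$, for a constant $c_2=c_2(\e)$. So there are at most $c_2^S(j+2T)^{w^*}$ such $\cH$.

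There are at most $(j+2)^{\e N}$ choices for $\cU_0$, and $j+2T\leq T(j+2)$. Hence
$$\log M(n,r)\leq\left(\e+\frac{1+\e}{8(1-\e)}\right)N\log(j+2)+O(N),$$
where the hidden constant depends only on $\e$. Taking $\e$ small in terms of $\gamma$ proves part 2 of Theorem~\ref{main}. The asymptotic formula follows from this and the lower bound.
\proofend

\section{Ranks and set pairs}\label{aux}

\subsection{Ranks}\label{ranks}

Let $\cB$ be a finite family of $r$-sets. Assign a vector $v_x\in\mathbb{R}^{r+2}$ to each vertex, and let $v_B=\bigwedge_{x\in B}v_x$, with the factors in any fixed order. The {\bf rank} $\rk\cB$ is the maximum, over all assignments, of the dimension of the span of $\{v_B:\;B\in\cB\}$. It is attained by generic vectors.

The first proposition strengthens the skew form of Bollob\'as's inequality due to Frankl \cite{Fr} and Kalai \cite{K1}, at the price of a factor $4$. The method is that of Lov\'asz \cite{L}.

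\begin{proposition}\label{skew}
Let $A_1,\ldots,A_h$ be $r$-sets and let $\cB_1,\ldots,\cB_h$ be families of $r$-sets. Suppose that every member of $\cB_i$ is disjoint from $A_i$ and meets $A_l$ for all $l<i$. Then $\sum_i\rk\cB_i\leq4N$.
\end{proposition}
\proofstart
Take generic vectors $u_x\in\mathbb{R}^{2r+2}$, and let $V_i$ be the span of the products $u_B$ with $B\in\cB_i\cup\cdots\cup\cB_h$. Put $V_{h+1}=0$. Let $Q_i$ be the quotient of $\mathbb{R}^{2r+2}$ by the span of $\{u_x:\;x\in A_i\}$. It has dimension $r+2$, and the images in $Q_i$ of the other vectors are generic. The induced map $V_i\to\bigwedge^rQ_i$ vanishes on $V_{i+1}$, and its image has dimension $\rk\cB_i$. So $\dim V_i-\dim V_{i+1}\geq\rk\cB_i$, while $\dim V_1\leq\binom{2r+2}{r}\leq4N$.
\proofend

We next use the {\bf shift} $S_{xy}$ of \cite{EKR}. It replaces each $B\in\cB$ with $y\in B$ and $x\notin B$ by $B'=(B\sm\{y\})\cup\{x\}$, unless $B'$ is already in $\cB$. As in the theory of algebraic shifting \cite{K2},
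\begin{equation}\label{shift}
\rk S_{xy}\cB\leq\rk\cB.
\end{equation}
To see this, take vectors attaining $\rk S_{xy}\cB$ and replace $v_y$ by $v_y+\lambda v_x$. If $y\in B$ and $x\notin B$, then $v_B$ becomes $v_B\pm\lambda v_{B'}$. All other products are unchanged. If $B'\in\cB$ we may drop the second term without changing the span, and otherwise we divide by $\lambda$. As $\lambda\to\infty$ the resulting vectors tend, up to sign, to the products for $S_{xy}\cB$. So for large $\lambda$ they span a space of dimension at least $\rk S_{xy}\cB$.

\begin{proposition}\label{size}
If $\cB\subseteq\binom{[r+j]}{r}$ has rank at most $\rho$, then $|\cB|\leq\rho(j+1)^{\sqrt{2\rho}}$.
\end{proposition}
\proofstart
By \eqref{shift} we may assume that $\cB$ is unchanged by every $S_{xy}$ with $x<y$. Encode $\{b_1<\cdots<b_r\}$ by the nondecreasing sequence $(b_i-i)_{i\leq r}$, whose entries lie in $\{0,\ldots,j\}$. Then $\cB$ is closed under lowering entries, as long as the sequence stays nondecreasing and nonnegative.

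The members with all entries at most $2$ are subsets of $[r+2]$. Their products are independent when $v_1,\ldots,v_{r+2}$ is a basis, so there are at most $\rho$ of them. A member with $u$ entries at least $2$ can be lowered to $\binom{u+2}{2}$ such members, so $u\leq\sqrt{2\rho}$. A member with $s$ nonzero entries can be lowered to $s+1$ of them, so $s<\rho$. Each member is determined by $s$ and its last $\lfloor\sqrt{2\rho}\rfloor$ entries.
\proofend

\begin{proposition}\label{cores}
If $\rk\cB\leq\rho$ and $r\geq3\rho^2$, then there are at most $\rho$ sets of size $r-3\rho^2$, each contained in a member of $\cB$, such that every member of $\cB$ contains one of them.
\end{proposition}
\proofstart
Call a list $B_1,\ldots,B_h$ {\em triangular} if for each $i<h$ some vertex $p_i\notin B_i$ lies in all the later sets. Such a list has rank $h$. Indeed, take generic vectors and a linear relation whose first nonzero coefficient has index $i$. Clearly $i<h$, and multiplying by $v_{p_i}$ removes every term but that one, a contradiction.

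First we show that $\cB$ has no members $B_1,\ldots,B_{\rho+1}$ with $|B_l\sm B_i|\geq2\rho+2$ for all $i\neq l$. If it did, we would shift the family formed by these sets in rounds $i=1,\ldots,\rho$. In round $i$, take a new vertex $p_i$. For each $l>i$ in turn, if $p_i\notin B_l$, choose $y\in B_l\sm B_i$ and apply $S_{p_iy}$. Each set changes at most once per round, so all the differences $|B_l\sm B_i|$ remain at least $2$. Thus $y$ exists and the shift does put $p_i$ into $B_l$, while it leaves $B_i$ alone. Also $y$ is none of $p_1,\ldots,p_{i-1}$, since these lie in $B_i$. The final list is triangular and has rank $\rho+1$, contrary to \eqref{shift}.

It follows that $\cB$ is a union of at most $\rho$ classes, each consisting of the members $B$ with $|B\sm B_0|\leq2\rho+1$ for some $B_0\in\cB$. Within a class, start with $B_0$ and keep adding a member that does not contain the intersection of those already chosen. Read backwards, the resulting list is triangular, so it has at most $\rho$ terms. Its intersection lies in every member of the class and has size at least $r-\rho(2\rho+1)\geq r-3\rho^2$. Take a subset of the required size.
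\proofend

\subsection{Set pairs}

The last proposition is an application of Tuza's method \cite{T}.

\begin{proposition}\label{junta}
Let $a\in\{2,3\}$, and let $\cX,\cY$ be nonempty families of $a$-sets such that every member of $\cX$ meets every member of $\cY$. There is a family $\cX^*$ of subsets of members of $\cX$, with $|\bigcup\cX^*|\leq4^{a-1}$, such that each member of $\cX$ contains a member of $\cX^*$ and each member of $\cX^*$ meets all members of $\cY$.
\end{proposition}
\proofstart
An {\em $s$-system} is a list of set pairs $(P_i,Q_i)$ with $|P_i|+|Q_i|\leq s$, such that $P_i\cap Q_l=\emptyset$ if and only if $i=l$. By \cite{Bo} it has at most $\binom{s}{\lfloor s/2\rfloor}$ pairs. We claim that it uses at most $\sum_{i<s}\binom{i}{\lfloor i/2\rfloor}$ vertices. Indeed, pass to a minimal sublist that uses all the vertices. Each of its pairs has a vertex lying in no other pair. Removing one such vertex from each pair gives an $(s-1)$-system, and the claim follows by induction. The bound is $4$ for $s=3$ and $13$ for $s=5$.

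Form $\cX^*$ by shrinking each member of $\cX$ to a minimal set that meets all members of $\cY$. Let $X_1,\ldots,X_h$ be a minimal subfamily of $\cX^*$ with the same union. Each $X_i$ has a vertex $x_i$ lying in no other $X_l$. By the minimality of $X_i$, some $Y_i\in\cY$ has $X_i\cap Y_i=\{x_i\}$. The pairs $(X_i,Y_i\sm\{x_i\})$ form a $(2a-1)$-system, and the claim gives the required bound.
\proofend

\section{Remarks}

Let $f(r)$ be the largest number of vertices in an intersecting $r$-uniform hypergraph with covering number $r$. Nagy and Patk\'os \cite{NP} observed that $M(n,r)\geq\binom{n}{f(r)}$. Letting $n\to\infty$ in Theorem~\ref{main} therefore gives another proof of the bound $f(r)\leq(1/8+o(1))N$ of \cite{IKLLS}.

The asymptotic formula does not extend to bounded $j$. Choosing one set from each complementary pair in $\binom{[2r]}{r}$ shows that $M(n,r)\geq2^{N/2}$, with equality when $j=0$. For $j=1$ our lemmas give
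$$M(2r+1,r)=2^{(1/2+o(1))N}.$$
Indeed, by Proposition~\ref{size} and \eqref{nonisol}, each $\cU_0$ then has $O(N)$ arcs. The set $\Cov(\cU_0)$ consists of the $A\in\cU_0$ with $\G(A)\neq\emptyset$ and their complements, each of measure $1/2$. By Lemma~\ref{measure} there are at most $(1+\e)N$ such $A$. The disjointness graph on them is triangle-free, and a triangle-free graph on $v$ vertices has at most $2^{v/2}$ maximal independent sets \cite{HT}. We do not know the limit of $N^{-1}\log M(2r+j,r)$ for fixed $j\geq2$, or whether it exists.

The construction of Erd\H{o}s and Lov\'asz gives the right exponent, but we have not shown that most maximal intersecting hypergraphs resemble it. The inequality \eqref{region} is tight in several cases of the second phase, so a description of the typical structure will need a closer study of those cases.

\begin{thebibliography}{99}\small
\bibitem{BDDLS} J. Balogh, S. Das, M. Delcourt, H. Liu and M. Sharifzadeh, Intersecting families of discrete structures are typically trivial, {\em J. Combin. Theory Ser. A} 132 (2015).
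\bibitem{BCFRR} T. Bohman, C. Cooper, A. Frieze, R. Martin and M. Ruszink\'o, On randomly generated intersecting hypergraphs, {\em Electron. J. Combin.} 10 (2003), R29.
\bibitem{BFMRS} T. Bohman, A. Frieze, R. Martin, M. Ruszink\'o and C. Smyth, On randomly generated intersecting hypergraphs II, {\em Random Structures Algorithms} 30 (2007).
\bibitem{Bo} B. Bollob\'as, On generalized graphs, {\em Acta Math. Acad. Sci. Hungar.} 16 (1965).
\bibitem{CHS} J. Chiarelli, P. Hatami and M. Saks, An asymptotically tight bound on the number of relevant variables in a bounded degree Boolean function, {\em Combinatorica} 40 (2020).
\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, {\em Quart. J. Math. Oxford} 12 (1961).
\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in {\em Infinite and Finite Sets}, North-Holland, 1975.
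\bibitem{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, {\em J. London Math. Soc.} 35 (1960).
\bibitem{Fr} P. Frankl, An extremal problem for two families of sets, {\em European J. Combin.} 3 (1982).
\bibitem{FK} P. Frankl and A. Kupavskii, Counting intersecting and pairs of cross-intersecting families, {\em Combin. Probab. Comput.} 27 (2018).
\bibitem{Fu} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, {\em Discrete Math.} 47 (1983).
\bibitem{HT} M. Hujter and Z. Tuza, The number of maximal independent sets in triangle-free graphs, {\em SIAM J. Discrete Math.} 6 (1993).
\bibitem{IKLLS} E. Iarovikova, A. Kupavskii, H. Liu, I. Lobatskii and Y. Shubin, Ground sets of intersecting set-pair systems and maximal intersecting families, arXiv:2611.36499.
\bibitem{K1} G. Kalai, Intersection patterns of convex sets, {\em Israel J. Math.} 48 (1984).
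\bibitem{K2} G. Kalai, Algebraic shifting, {\em Adv. Stud. Pure Math.} 33 (2002).
\bibitem{KW} D. Kleitman and K. Winston, On the number of graphs without 4-cycles, {\em Discrete Math.} 41 (1982).
\bibitem{L} L. Lov\'asz, Flats in matroids and geometric graphs, in {\em Combinatorial Surveys}, Academic Press, 1977.
\bibitem{NP} Z. L. Nagy and B. Patk\'os, On the number of maximal intersecting $k$-uniform families and further applications of Tuza's set pair method, {\em Electron. J. Combin.} 22 (2015), P1.83.
\bibitem{T} Z. Tuza, Critical hypergraphs and intersecting set-pair systems, {\em J. Combin. Theory Ser. B} 39 (1985).
\bibitem{W} J. Wellens, Relationships between the number of inputs and other complexity measures of Boolean functions, {\em Discrete Analysis} (2022).
\end{thebibliography}
\end{document}
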